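\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\y}{\mathcal{Y}}
\newcommand{\z}{\mathcal{Z}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\tA}{\tilde{A}}

\begin{document}

\title{Magnetic monopoles on manifolds with boundary and arbitrary metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norbury proved that singular monopoles on a surface times an interval, with a product metric, correspond bijectively to Hecke modifications. We remove the product hypothesis. Existence holds for every metric, every compact connected group and all weights, because the scattering map is proper of non-zero degree. The same is true on any three-manifold with boundary satisfying a homological condition, which is necessary. The moduli space remains homeomorphic to the space of Hecke modifications for an open set of metrics containing the products, but for another open set of metrics it can be disconnected.
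\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a compact connected oriented 3-manifold with a smooth Riemannian metric $g$, and let $G$ be a compact connected Lie group with maximal torus $T$ and complexification $G^c$. A monopole consists of a $G$-connection $A$ and a section $\Phi$ of the adjoint bundle satisfying the Bogomolny equation
\begin{equation}\label{eq:bog}
F_A=*d_A\Phi.
\end{equation}
We suppose that $\partial Y$ is the disjoint union of non-empty closed surfaces $\Sigma_0$ and $\Sigma_1$, and that the bundle is trivialised over $\Sigma_0$. The boundary conditions of Kapustin and Witten \cite{KW} are
\begin{equation}\label{eq:bou}
A|_{\Sigma_0}=0,\qquad\Phi|_{\Sigma_1}=0,
\end{equation}
where restriction of a form means pull-back.

Smooth solutions of this problem are flat, so one allows singularities. Fix distinct interior points $y_1,\dots,y_k$, write $Y^\circ$ for their complement and $r$ for the distance to the nearest one. Fix also homomorphisms $\lambda_i:U(1)\to T$, which we identify with elements of the Lie algebra $\ft$. A monopole on $Y^\circ$ has a singularity of {\em weight} $\lambda_i$ at $y_i$ if
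\begin{equation}\label{eq:sing}
2r\Phi\to\lambda_i\ \text{up to conjugacy},\qquad |d_A(r\Phi)|\ \text{is bounded near }y_i.
\end{equation}

\begin{defn}
The moduli space $\z_g$ is the set of solutions of (\ref{eq:bog}), (\ref{eq:bou}) and (\ref{eq:sing}), modulo bundle isomorphisms preserving the trivialisation, with the topology of smooth convergence on compact subsets of $Y^\circ$.
\end{defn}

The group $G$ acts on $\z_g$ by changing the trivialisation by a constant.

\begin{defn}
The space $\y(\lambda)$ of Hecke modifications of weight $\lambda$ is the $G^c[[z]]$-orbit of $\lambda(z)$ in $G^c((z))/G^c[[z]]$. Put $\y=\y(\lambda_1)\times\dots\times\y(\lambda_k)$.
\end{defn}

The space $\y$ is a connected complex manifold, usually non-compact. Suppose that $Y=\Sigma\times I$ with a product metric, where $I=[0,1]$ and $\Sigma_j=\Sigma\times j$. Two of the three components of (\ref{eq:bog}) then say that parallel transport by $\nabla_t-i\Phi$ is holomorphic. Transport past each singularity gives a Hecke modification, and hence a {\em scattering map} $\f:\z_g\to\y$. The following was predicted in \cite{KW}.

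\begin{thm}[Norbury \cite{Nor}]
If $g$ is a product metric on $\Sigma\times I$ and the $y_i$ have distinct projections to $\Sigma$, then $\f:\z_g\to\y$ is a homeomorphism.
\end{thm}

The space $\y$ does not depend on the metric, so it is natural to ask whether the theorem holds for all metrics. For a general metric a monopole defines no such holomorphic transport. Nevertheless, in Section~\ref{sec:map} we define a continuous $G$-equivariant map $\f:\z_g\to\y$ for any $g$. It depends on a tube joining each $y_i$ to $\Sigma_0$ and on some small radii. For a product metric and vertical tubes it is the map above. We show that the existence half of Norbury's theorem needs no hypothesis on the metric.

\begin{theorem}\label{th:cyl}
For every Riemannian metric on $\Sigma\times I$, every $G$ and all weights, the map $\f:\z_g\to\y$ is proper and has degree $\pm1$. In particular, every collection of Hecke modifications comes from a monopole.
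\end{theorem}

The moduli space need not be smooth, and the degree is taken with respect to its virtual fundamental class, recalled in Section~\ref{sec:ex}.

The product topology can be removed as well. Write $H_1(Y,\Sigma_0;\bz)=\bz^\ell\oplus\Gamma$ with $\Gamma$ finite. Represent a basis of $\bz^\ell$ by paths in $Y^\circ$ with ends on $\Sigma_0$, and let $\hol:\z_g\to G^\ell$ be the holonomy of $A$ along them. Theorem~\ref{th:cyl} is the simplest case of our main result.

\begin{theorem}\label{th:main}
Suppose that $H_2(Y,\Sigma_0;\bz)=0$. For every metric, every $G$, and all singular points and weights, the map
\[(\f,\hol):\z_g\to\y\times G^\ell\]
is proper and has degree $\pm|\Gamma|^{\operatorname{rank}G}$. It is surjective, and it induces an injection on rational \v{C}ech cohomology.

If $H_2(Y,\Sigma_0;\bz)\neq0$, then for every metric there is a point $y_1$ such that the $U(1)$ moduli space with a single singularity of weight one at $y_1$ is empty.
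\end{theorem}

The homeomorphism type of the moduli space also survives beyond product metrics. We give the space of metrics its $C^\infty$ topology.

\begin{theorem}\label{th:stable}
Let $Y=\Sigma\times I$ and let the $y_i$ have distinct projections to $\Sigma$. For any $G$ and any weights there is an open set of metrics, containing all product metrics, for which $\z_g$ is a smooth manifold homeomorphic to $\y$.
\end{theorem}

Since $\y$ is non-compact, this does not follow from the implicit function theorem alone. The homeomorphism is produced by a flow, and we do not claim that it equals $\f$. It cannot be extended to all metrics, or even to generic ones.

\begin{theorem}\label{th:counter}
Let $Y=\Sigma\times I$ with $\Sigma$ of any genus, and let $k=2$. Let $\lambda_1=\lambda_2$ be a non-trivial weight that factors through a homomorphism from $SU(2)$ or $SO(3)$ to $G$. Then $\z_g$ is disconnected for a non-empty open set of metrics. For these metrics $\z_g$ is not homeomorphic to $\y$, and $\f$ is not injective.
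\end{theorem}

Every non-abelian $G$ has such weights. As an example take $G=SO(3)$ and give each singularity the smallest non-zero weight, so that $\y=(S^2)^k$. Abelian monopoles account only for $k$-tuples lying on a common axis. Theorem~\ref{th:cyl} supplies a non-abelian monopole for every other $k$-tuple, whatever the metric. On $S^2\times I$ with $k=1$ the map $\f$ is a homeomorphism for all metrics (Proposition~\ref{th:sphere}), so there two singularities is the least number for which uniqueness can fail.

The degree is calculated by localising to the fixed points of $T$, which are Dirac monopoles. The metrics of Theorem~\ref{th:counter} come from regarding the Hodge star as a conductivity. We make the complement of a knotted wire almost insulating. Every monopole is then almost flat there, and components of the representation space of the knot group separate the moduli space.

Correspondences like Norbury's are known on $S^1\times\Sigma$ \cite{CH}, on Sasakian manifolds \cite{BiH,BaH}, for periodic monopoles \cite{Moc}, and for the extended Bogomolny equation on a Riemannian product $\Sigma\times I$ \cite{HW}. All of them use a metric for which part of the equation is an integrability condition. For arbitrary metrics on closed manifolds, Pauly \cite{Pau} developed the deformation theory, and Habibi Esfahani \cite{Esf} constructed $SU(2)$ monopoles of large mass on rational homology spheres by gluing. When $k=0$, Theorem~\ref{th:main} reduces to the theorem of Gerstenhaber and Rothaus \cite{GR} on equations in compact groups. Our proof of properness uses Norbury's observation that bubbling changes the type of the Hecke modification. Proposition~\ref{th:corr} and Lemma~\ref{th:inv} adapt methods of Taubes \cite{Tau}, see also \cite[Chapter 7]{DK}. Linked conductors of high contrast were used to produce counterexamples for the linear conductivity equation in \cite{BMN}.

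\section{The map $\f$}\label{sec:map}

Until the end of Section~\ref{sec:lin} we assume that $H_2(Y;\bz)$ is generated by the components of $\Sigma_0$. This holds when $H_2(Y,\Sigma_0;\bz)=0$. We write $\nu$ for the normal to a boundary, and $\Delta=\operatorname{div}\operatorname{grad}$.

\subsection{The four-dimensional picture}\label{sec:four}
Let $V_i$ be the Green's function with $V_i\sim1/2r$ at $y_i$, $\partial_\nu V_i=0$ on $\Sigma_0$ and $V_i=0$ on $\Sigma_1$. Put $V=1+\sum V_i$. The periods of $*dV$ lie in $2\pi\bz$, so there is a circle bundle over $Y^\circ$ with a connection form $\omega$ satisfying $d\omega=*dV$. When $H_2(Y,\Sigma_0;\bz)=0$ we take it to be trivial over $\Sigma_0$. Adding a fixed point above each $y_i$ gives a 4-manifold $X$ with a circle action and the metric
\[\tilde g=Vg+V^{-1}\omega^2.\]

Take coordinates $x$ centred at $y_i$ and orthonormal there. By Hadamard's construction, $V$ is the sum of a smooth function and a smooth multiple of $1/r$. Hence $V-1/2|x|$ is bounded, with $j$th derivatives $O(r^{-j})$. Integrating the curvature radially shows that, in a suitable gauge, $\omega$ differs from its Euclidean model by a form with the same bounds. Thus a neighbourhood of the fixed point is a ball in $\bc^2$ with coordinate $w$, where $|w|^2=2|x|$ and the projection is the Hopf map, and
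\begin{equation}\label{eq:met}
\partial^j(\tilde g-g_{\rm Eucl})=O(|w|^{2-j}),\qquad j\geq0.
\end{equation}
In particular $\tilde g$ is $C^{1,1}$. When $g$ varies, we apply diffeomorphisms to keep its values at the $y_i$ fixed. Then $X$ is fixed, and (\ref{eq:met}) holds locally uniformly, also after differentiation in parameters.

Put $\Psi=\Phi/V$ and $\tA=A-\Psi\omega$. We use the following facts, due to Kronheimer \cite{Kro} and Pauly \cite{Pau} and based on Uhlenbeck's removable singularities theorem, see also \cite[\S2]{Nor}. Equation (\ref{eq:bog}) is equivalent to anti-self-duality of the invariant connection $\tA$, and then $|F_{\tA}|^2=2|d_A\Psi|^2$. A solution satisfies (\ref{eq:sing}) for some weight if and only if its {\em energy} $\int_X|F_{\tA}|^2$ is finite near the fixed point. In that case the bundle, the circle action and $\tA$ extend over the fixed point, the curvature is bounded, and the weight describes the action on the central fibre.

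We record two consequences. First, $\Phi$ is covariantly harmonic by the Bianchi identity, so $\Delta(V|\Psi|^2)=2V|d_A\Psi|^2$ on $Y^\circ$. If $\chi$ is supported near $y_i$ and equals $1$ in a smaller neighbourhood, this gives
\begin{equation}\label{eq:en}
2\int_Y\chi V|d_A\Psi|^2=2\pi|\lambda_i|^2+\int_Y(\Delta\chi)V|\Psi|^2.
\end{equation}
The left side is a constant multiple of $\int_X\chi|F_{\tA}|^2$. Second:
\begin{itemize}
\item[$(*)$] If $\tA+a$ is invariant and anti-self-dual on a punctured ball, for $\tilde g$ or for the Euclidean metric, and $\nabla_{\tA}a$ and $a/|w|$ are in $L^2$, then $\tA+a$ has the same weight as $\tA$.
\end{itemize}
Indeed $a\in L^4$ by the Sobolev inequality, so the energy is finite. The two fields $\Psi$ differ by $O(|w||a|)$. This tends to zero along some sequence $w\to0$, because $|w|^{-4}$ is not integrable.

\subsection{Compactness}
A sequence of monopoles converges {\em weakly} if, after gauge transformations, it converges smoothly on compact subsets of $Y^\circ$. The limit may have different weights. We call weights $\lambda_i'$ {\em admissible} if $|\lambda_i'|\leq|\lambda_i|$ for all $i$. There are finitely many of these. All constants below are uniform over monopoles with admissible weights, and locally uniform in $g$.

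\begin{lemma}\label{th:bounds}
A monopole satisfies $|\Phi|\leq\sum|\lambda_i|V_i$ and $|\nabla_A^jF_A|\leq C_jr^{-2-j}$, and its energy is at most $C$. A sequence of monopoles for metrics $g_n\to g$ has a subsequence converging weakly to a $g$-monopole with admissible weights.
\end{lemma}
\begin{proof}
The function $|\Phi|$ is subharmonic. It vanishes on $\Sigma_1$, and on $\Sigma_0$ we have $\nabla_\nu\Phi=0$ by (\ref{eq:bog}) and (\ref{eq:bou}). The maximum principle gives $|\Phi|\leq\sum(|\lambda_i|+\epsilon)V_i$ for every $\epsilon>0$.

For any $\chi$ vanishing near the $y_i$, integration by parts has no boundary terms and gives
\begin{equation}\label{eq:cac}
\int_Y\chi^2|F_A|^2=\int_Y\chi^2|d_A\Phi|^2\leq4\int_Y|d\chi|^2|\Phi|^2.
\end{equation}
Take a ball, or half-ball at the boundary, of radius $cr$ about a point of $Y^\circ$ and rescale it to unit size. Then $\Phi$ is bounded and $\|F_A\|_{L^2}^2\leq Cc$. For a small fixed $c$, Uhlenbeck's theorem \cite{Weh} gives a gauge with $d^*A=0$, with $A_\nu=0$ on the boundary, and with $A$ bounded in $L^2_1$. Now use alternately the equation $d_A^*d_A\Phi=0$, with its Dirichlet or Neumann condition, and the elliptic system
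\[dA=*d_A\Phi-A\wedge A,\qquad d^*A=0,\qquad A_\nu=0.\]
On smaller balls these bound $\Phi$ in $L^{3/2}_2\subset L^3_1$, then $A$ in $L^3_1$, and inductively all derivatives of both.

This proves the curvature bounds and gives weakly convergent subsequences. The trivialisations over $\Sigma_0$ are parallel, so they converge along a subsequence too. The energy bound follows from (\ref{eq:en}). The limit therefore has finite energy, and its weights are admissible by the bound on $\Phi$.
\end{proof}

Upstairs the lemma gives $|\nabla^jF_{\tA}|\leq C_j|w|^{-2-j}$. Consequently elliptic estimates for operators coupled to $\tA$ hold on all dyadic annuli in $w$, with uniform constants after rescaling.

\begin{lemma}\label{th:strong}
For a weakly convergent sequence with weights $\lambda_i$, each of the following implies the next.
\begin{enumerate}
\item[(i)] The limit has weights $\lambda_i$.
\item[(ii)] No energy concentrates at the fixed points.
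\item[(iii)] After invariant gauge transformations, a subsequence of the lifts converges in $L^p_1(X)$ for all $p<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (i) holds, (\ref{eq:en}) shows that $\int\chi|F_{\tA_n}|^2$ converges to the same integral for the limit, which gives (ii). If (ii) holds, the small energy estimate for instantons \cite{DK} bounds $|F_{\tA_n}|$ uniformly. The curvature solves $d_{\tA_n}F=0=d_{\tA_n}^*F$, so the estimates on annuli give $|\nabla^jF_{\tA_n}|\leq C_j|w|^{-j}$. The radial gauge from a fixed point is equivariant, and in it $|\partial^j\tA_n|\leq C_j|w|^{1-j}$. A subsequence converges smoothly away from $w=0$, and hence in $L^p_1$ by dominated convergence. The transition functions to the gauges on the rest of $X$ converge along a subsequence, so the gauges can be patched.
\end{proof}

In particular the topology of $\z_g$ agrees with the $L^p_1$ topology on lifts for $p>4$.

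\subsection{A local correction}
Let $B=\{|w|\leq\delta\}$ be a small ball about a fixed point, and let $\nabla$ be the covariant derivative defined by the lift of a monopole. For an invariant self-dual form $f$ with values in the adjoint bundle put
\[M(f)=\sup_{w'\in B}\int_B\frac{|f(w)|}{|w-w'|^2}\,dw.\]

\begin{lemma}\label{th:green}
Give $B$ either the metric $\tilde g$ or the Euclidean metric. If $f$ is locally in $L^3$ on $B-0$ and $M(f)<\infty$, there is a unique bounded solution of $\frac12\nabla^*\nabla u=f$ on $B-0$ that vanishes on $\partial B$. With $C$ independent of $\delta$, it satisfies
\[\sup|u|+\big\||w|^{-1}\nabla u\big\|_{L^2}\leq CM(f).\]
\end{lemma}
\begin{proof}
Solve the Dirichlet problem on an annulus $\epsilon\leq|w|\leq\delta$. Kato's inequality gives $\Delta|u|\geq-2|f|$, so $|u|\leq CM(f)$. There is a harmonic function $h$ comparable to $|w|^{-2}$, namely $V$ or $|w|^{-2}$. Pairing the equation with $hu$ gives
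\[\int h|\nabla u|^2=2\int h\langle f,u\rangle\leq CM(f)^2.\]
Now let $\epsilon\to0$. Uniqueness follows by comparing the norm of a difference of solutions with small multiples of $h$.
\end{proof}

\begin{proposition}\label{th:corr}
For small $\delta$, each monopole $(A,\Phi)$ with admissible weights determines a monopole $(A',\Phi')$ for the Euclidean metric on $\{0<2|x|<\delta^2\}$, on the same bundle and with the same weight. The construction commutes with gauge transformations, preserves reductions to $T$ and their weights, and is continuous under weak convergence.
\end{proposition}
\begin{proof}
Use the Euclidean metric on $B$, and let $F^+$ be the self-dual part of $F_{\tA}$. By (\ref{eq:met}) and Lemma~\ref{th:bounds}, $|F^+|\leq C|w|^2|F_{\tA}|\leq C$. Consider the Banach space of continuous invariant self-dual forms on $B-0$ with norm
\[\|f\|=\sup|w|^2|f|+\int_B|w|^{-2}|f|.\]
Then $\|F^+\|\leq C\delta^2$. Splitting the integral at $|w-w'|=|w'|/2$ shows that $M(f)\leq C\|f\|$. Let $u$ be given by Lemma~\ref{th:green} and put $a=d_{\tA}^*u$. The lemma and the estimates on annuli give
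\[\sup|u|+\sup|w||a|+\big\||w|^{-1}a\big\|_{L^2}\leq C\|f\|.\]
By the Weitzenb\"ock formula, $\tA+a$ is anti-self-dual if and only if
\[f=-F^+-\{F^+,u\}-(a\wedge a)^+,\]
where $\{\,,\}$ is a universal bilinear map. The second term has norm at most $C\delta^2\|f\|$. The third comes from a bilinear map whose norm is bounded independently of $\delta$. So for small $\delta$ the right side is a contraction on a ball of radius $C'\delta^2$. Its fixed point is smooth away from $0$, with uniform bounds on compact sets, by elliptic regularity.

The forms $d^+_{\tA}a=f+\{F^+,u\}$ and $d^*_{\tA}a=O(|F^+||u|)$ are in $L^2$, since $\|f\|_{L^2}\leq\|f\|$. Summing the elliptic estimate over annuli gives $\nabla a\in L^2$ near $0$. By $(*)$, $\tA+a$ is the lift of a Euclidean monopole $(A',\Phi')$ of the same weight. For a $T$-monopole the whole construction takes place in $\ft$.

Finally, along a weakly convergent sequence, $f$ and $u$ have subsequences converging on compact subsets of $B-0$. The limit of $f$ lies in the same ball, by Fatou's lemma, and the limit of $u$ is bounded. By uniqueness they give the fixed point for the limiting monopole.
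\end{proof}

\subsection{Definition of $\f$}
For each $i$ choose a tube from $\Sigma_0$ to $y_i$. By this we mean an orientation preserving embedding of a disc times an interval, with coordinates $(z,t)$, which takes $t=0$ into $\Sigma_0$, takes an interior point $(0,t_i)$ to $y_i$, and misses the other singular points. If near $y_i$ the metric is the product of $dt^2$ and a metric conformal to $|dz|^2$, put $(A',\Phi')=(A,\Phi)$. Otherwise adjust the tube so that its coordinates are orthonormal at $y_i$, and take $(A',\Phi')$ from Proposition~\ref{th:corr}. In both cases $(A',\Phi')$ is a monopole for a product metric on a small coordinate cylinder about $y_i$. Let $U_-$ and $U_+$ be the bottom and top of this cylinder.

Choose $G^c$-frames $e_\pm$ on $U_\pm$ that are holomorphic for $A'$. For $z\neq0$ compare them by transport with $\nabla^{A'}_t-i\Phi'$, and write $e_+=e_-\gamma(z)$. By \cite[Propositions 1 and 2]{Nor}, see also \cite[Proposition 2.5]{CH}, $\gamma$ is meromorphic and lies in $G^c[[z]]\lambda_i(z)G^c[[z]]$. We fix the sign in identifying $\lambda_i$ with a loop so that this holds.

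Next transport the trivialisation from $\Sigma_0$ to $U_-$ with $\nabla^A_t-i\Phi$. This gives a smooth frame $e$, in general not holomorphic. Write $e_-=ep$, let $p_0=\sum_n\partial_z^np(0)z^n/n!\in G^c[[z]]$ be the Taylor series of $p$ modulo $\bar z$, and define
\[\f_i(A,\Phi)=[p_0\gamma]\in\y(\lambda_i),\qquad\f=(\f_1,\dots,\f_k).\]
This does not depend on $e_\pm$, since $p\mapsto p_0$ is multiplicative. If the metric is a product along the whole tube then $e$ is holomorphic, and $\f$ is the map of \cite{KW,Nor}.

\begin{proposition}\label{th:proper}
The map $\f:\z_g\to\y$ is continuous, $G$-equivariant and proper. It takes a $T$-monopole with $2r\Phi\to\lambda_i'\in\ft$ to the point $(\lambda_1'(z),\dots,\lambda_k'(z))$.
\end{proposition}
\begin{proof}
Equivariance and the last statement follow from the construction. Consider a weakly convergent sequence in $\z_g$ whose limit has weights $\lambda_i'$. After shrinking the discs, we can choose the frames $e_\pm$ to converge smoothly. Then each coefficient of $p_0$ converges. Also $\gamma$ converges on circles, and in a faithful representation $\gamma$ and $\gamma^{-1}$ have poles of bounded order. Hence $\f_i$ converges, in the projective variety $\overline{\y(\lambda_i)}$, to its value on the limit, which lies in $\y(\lambda_i')$.

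This proves continuity. If the values of $\f$ converge in $\y$, it also forces $\lambda_i'$ to be conjugate to $\lambda_i$, so the limit lies in $\z_g$. Properness follows from Lemma~\ref{th:bounds}.
\end{proof}

\section{Linearisation}\label{sec:lin}

The linearisation of (\ref{eq:bog}) and (\ref{eq:bou}) is
\[\cl(a,\phi)=d_Aa-*(d_A\phi+[a,\Phi]),\qquad a|_{\Sigma_0}=0,\quad\phi|_{\Sigma_1}=0.\]
We measure $(a,\phi)$ by its lift $\tilde a=a-V^{-1}\phi\omega$, and a 2-form by the self-dual part of its pull-back. Then $\cl$ is the operator $d^+_{\tA}$ on invariant forms.

Let $\cb$ be the space of invariant $L^6_1$ connections with the given weights and boundary conditions, modulo invariant $L^6_2$ gauge transformations equal to the identity over $\Sigma_0$. The action is free. The conditions $d_{\tA}^*\tilde a=0$ and $a_\nu|_{\Sigma_1}=0$ define a slice, because the Laplacian with Dirichlet conditions on $\Sigma_0$ and Neumann conditions on $\Sigma_1$ is invertible. As in \cite[\S4.2]{DK}, $\cb$ is a Banach manifold with a smooth action of $G$, and $\z_g$ is the zero set of the equivariant section $F^+$ of a Banach bundle. Its deformation operator is $D=d^*_{\tA}\oplus\sqrt2\,d^+_{\tA}$.

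Away from the $y_i$, and up to positive factors and terms of order zero, $D$ is the operator $d+d^*$ on odd forms on $Y$. Write $a_{\rm tan}$ for the tangential part of $a$ along a surface and $n=(a_\nu,\phi)$. Decaying solutions of the constant coefficient problem on the two sides of the surface satisfy
\begin{equation}\label{eq:cald}
n=\pm\Lambda a_{\rm tan}
\end{equation}
with $\Lambda$ invertible. So our boundary conditions, $a_{\rm tan}=0$ on $\Sigma_0$ and $n=0$ on $\Sigma_1$, are elliptic, and $D:L^p_1\to L^p$ is Fredholm.

At a monopole, $D$ and $\cl$ have the same cokernel. It consists of covariantly closed self-dual forms $V{*b}+b\wedge\omega$. By elliptic regularity the 1-form $b$ is bounded, and it is smooth on $Y^\circ$, where it satisfies
\begin{equation}\label{eq:coker}
*d_Ab=[\Phi,b],\qquad d_A^*b=0,\qquad b_\nu|_{\Sigma_0}=0,\qquad b|_{\Sigma_1}=0.
\end{equation}
We call the monopole {\em regular} if the cokernel is zero.

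For a $T$-connection the adjoint bundle splits as $\ft\oplus\bigoplus L_\alpha$, with one complex line bundle for each positive root, and $D$ splits accordingly.

\begin{lemma}\label{th:index}
On $\ft$, the kernel of $D$ is $H^1(Y,\Sigma_0;\ft)$ and its cokernel is $H^1(Y,\Sigma_1;\ft)\cong H_2(Y,\Sigma_0;\ft)$. On $L_\alpha$, the complex index of $D$ is
\[\sum_i|\alpha(\lambda_i)|-\chi(Y,\Sigma_0).\]
\end{lemma}
\begin{proof}
For a $\ft$-valued element of the kernel, $\phi$ is harmonic and $o(1/r)$, and satisfies a Neumann condition on $\Sigma_0$ and a Dirichlet condition on $\Sigma_1$. So $\phi=0$ and $a$ is closed, which identifies the kernel. A bounded $\ft$-valued solution of (\ref{eq:coker}) extends over the $y_i$, and Hodge theory identifies the cokernel. In particular a trivial line bundle has index $-\chi(Y,\Sigma_0)$.

The conjugate bundles $L_\alpha$ and $L_\alpha^{-1}$ have equal indices. Their sum is an $SU(2)$-bundle, so it is trivial over $Y^\circ$. By excision, its index differs from that of the trivial bundle of rank two by a sum of contributions from the fixed points. As in \cite{Pau}, each contribution can be computed on $S^4$ by the Atiyah--Bott fixed point formula \cite{AB1}. An element $q\in U(1)$ has trace $2(q+q^{-1})$ on $\Lambda^1$ and acts trivially on $\Lambda^0\oplus\Lambda^+$. With $m=\alpha(\lambda_i)$, the contribution is therefore the constant term of
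\[\frac{2(q+q^{-1})-4}{(q+q^{-1}-2)^2}\,(q^m+q^{-m}-2)=2\left(\frac{q^{m/2}-q^{-m/2}}{q^{1/2}-q^{-1/2}}\right)^2,\]
which is $2|m|$.
\end{proof}

The operator $D$ can be coupled to any equivariant real vector bundle $E$ with an invariant connection.

\begin{lemma}\label{th:orient}
Suppose that $H_2(Y,\Sigma_0;\bz)=0$. There are points $x_1,\dots,x_\ell\in Y^\circ$ and a homotopy of Fredholm problems from $D$ to the direct sum of two operators. The first is linear for a complex structure $J$ acting on forms. The second is surjective with kernel $\bigoplus E_{x_j}$. The homotopy is natural in $E$ and its connection, and respects direct sums. In particular it orients the determinant line of $D$ over $\cb$.
\end{lemma}
\begin{proof}
Since $\chi(Y,\Sigma_0)=-\ell$, there is a vector field which equals the inward normal on $\Sigma_0$ and the outward normal on $\Sigma_1$, and whose only zeros are $\ell$ radial sinks $x_j$. Cut $Y$ along small spheres about the $x_j$, and on these spheres impose
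\[a_{\rm tan}^{\rm in}=s\,a_{\rm tan}^{\rm out},\qquad n^{\rm out}=s\,n^{\rm in},\qquad0\leq s\leq1.\]
These conditions are elliptic by (\ref{eq:cald}), since $1+s^2\neq0$. At $s=1$ we have the original problem, and at $s=0$ it decouples. On each ball use the radial gauge to deform the operator to $(d+d^*)\otimes1_{E_{x_j}}$. With relative boundary conditions this is surjective and has kernel $E_{x_j}$.

Outside the balls let $\xi$ be the unit 1-form dual to the vector field. The self-dual form $V{*\xi}+\xi\wedge\omega$ has constant length and is Lipschitz across the fixed points. It defines an invariant almost complex structure $J$. Under $\Lambda^1\cong\Lambda^{0,1}$ and $\Lambda^0\oplus\Lambda^+\cong\Lambda^{0,0}\oplus\Lambda^{0,2}$, the symbol of $D$ is that of $\bar\partial^*\oplus\bar\partial$, up to scale. The boundary conditions are $J$-invariant, because $\xi$ and $\omega$ span a complex line. So $D$ differs from its $J$-linear part by a bounded term of order zero, which we scale to zero. Finally, the fibres of the adjoint bundle are oriented since $G$ is connected.
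\end{proof}

\section{Existence}\label{sec:ex}

Assume that $H_2(Y,\Sigma_0;\bz)=0$. Write $\hat\f=(\f,\hol)$ and $d=\dim(\y\times G^\ell)$. The point $o=(\lambda_1(z),\dots,\lambda_k(z),1,\dots,1)$ is fixed by $T$. The tangent space of $\y(\lambda)$ at $\lambda(z)$ is the quotient of $\mathfrak g^c[[z]]$ by its intersection with $\operatorname{Ad}_{\lambda(z)}\mathfrak g^c[[z]]$. Hence, as a real representation of $T$,
\begin{equation}\label{eq:tan}
T_o(\y\times G^\ell)=\ft^\ell\oplus\bigoplus_{\alpha>0}\bc_\alpha^{\,\ell+\sum_i|\alpha(\lambda_i)|}.
\end{equation}
By Lemma~\ref{th:index}, this equals the equivariant index of $D$ at a $T$-connection. Each of our bundles reduces to $T$ compatibly with the data on $\Sigma_0$ and at the $y_i$, since $G/T$ is simply connected and $\Sigma_1\neq\emptyset$. So $D$ has index $d$ on all of $\cb$.

We recall the virtual fundamental class. Let $U\subset\y\times G^\ell$ be open, $T$-invariant and relatively compact. By Proposition~\ref{th:proper}, $\hat\f^{-1}(\overline U)$ is compact. So there is a finite dimensional space $W$ of smooth sections of the Banach bundle which spans the cokernels over this set. We may take $W$ to be $T$-invariant, by approximating the sections by their Fej\'er means. The pairs $([\tA],e)\in\cb\times W$ with $F^+_{\tA}=e(\tA)$ then form, near $\hat\f^{-1}(U)\times0$, a $T$-manifold $N$ of dimension $d+\dim W$. It is oriented by Lemma~\ref{th:orient} and an orientation of $W$. We choose the neighbourhood so that the projection $\kappa:N\to W$ has zero set $\hat\f^{-1}(U)$.

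Multiplying by the pull-back of the orientation class of $(W,W-0)$ and evaluating on $N$ gives a homomorphism $\check H^d_c(\hat\f^{-1}(U))\to\bz$. Enlarging $W$ does not change it, since the old $N$ is then cut out transversely from the new one by the extra components of $\kappa$. Exhausting by such $U$, we obtain
\[\int:\check H_c^d(\z_g)\to\bz.\]
The {\em degree} of $\hat\f$ is $\int\hat\f^*\Omega$, where $\Omega$ is the orientation class in $H^d_c(\y\times G^\ell)$. If all monopoles are regular, this is the usual degree.

\begin{lemma}\label{th:fixed}
The fixed points of $T$ in $\hat\f^{-1}(o)$ are $T$-monopoles with $\Phi=\sum\lambda_iV_i$, and there are exactly $|\Gamma|^{\operatorname{rank}G}$ of them.
\end{lemma}
\begin{proof}
At a fixed point, each element of $T$ extends from $\Sigma_0$ to a parallel automorphism commuting with $\Phi$. Since $T$ is its own centraliser, the monopole has a unique parallel reduction to $T$ extending the trivialisation, and $\Phi$ takes values in $\ft$. By Proposition~\ref{th:proper}, the value of $\f$ is the required one exactly when $2r\Phi\to\lambda_i$ for all $i$, that is, when $\Phi=\sum\lambda_iV_i$.

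The group $H_2(Y^\circ,\Sigma_0;\bz)$ is generated by small spheres about the $y_i$, on which $*d\Phi$ has integral periods. So there are $T$-connections with curvature $*d\Phi$ that are trivialised over $\Sigma_0$. They form a torsor for
\[\operatorname{Hom}(H_1(Y,\Sigma_0;\bz),T)=T^\ell\times\operatorname{Hom}(\Gamma,T).\]
The condition $\hol=1$ determines the first factor, and the second has $|\Gamma|^{\operatorname{rank}G}$ elements.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:cyl} and \ref{th:main}]
Take $U$ to be an invariant ball about $o$, identified equivariantly with a ball in (\ref{eq:tan}) using a product chart. The map $\hol$ is defined and smooth on $N$. Extend $\f$ continuously to $N$ and average the extension over $T$. After shrinking $N$ we obtain an equivariant map
\[f=(\kappa,\f,\hol):N\to R=W\oplus T_o(\y\times G^\ell)\]
with compact zero set, whose Brouwer degree over $0$ is the degree of $\hat\f$. Restrict to a relatively compact invariant neighbourhood of the zero set, and replace the component $\f$ by a close smooth equivariant approximation. This does not change the degree. It also does not change $f$ on the fixed set $N^T$, where the component $\f$ vanishes because the tangent space of $\y$ has no invariant vectors.

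The zeros of $f$ on $N^T$ are thus the points $p$ of Lemma~\ref{th:fixed}. At each of them $f:N^T\to R^T$ is a local diffeomorphism, since by Lemma~\ref{th:index} the cokernel on $\ft$ vanishes and the derivative of $\hol$ maps the kernel isomorphically to $\ft^\ell$. Apply the localisation formula \cite{AB2,BV} to the pull-back of an equivariant Thom form of $R$ supported near $0$. It gives
\[\deg f=\sum_p\pm\frac{e_T(R/R^T)}{e_T(T_pN/T_pN^T)},\]
where $e_T$ is the equivariant Euler class. The virtual representation $T_pN-W$ is the index of $D$. So $T_pN\cong R$ by (\ref{eq:tan}), and each term is $\pm1$.

We claim that all the signs agree. The homotopy of Lemma~\ref{th:orient} respects the splitting of the adjoint bundle. So, up to an overall sign, the term at $p$ is the product of one sign from $\ft$ and one from each $L_\alpha$. The first does not involve $p$. The sign from $L_\alpha$ compares the orientation of the index given by $J$ with that given by the complex structure $i$ of $L_\alpha$. It is $(-1)^n$, where $n$ is the complex index of the $J$-linear operator on the summand where $J=-i$. Changing $p$ tensors $L_\alpha$ with a flat line bundle on $Y$. A direct sum of finitely many copies of this flat bundle is topologically trivial, since its first Chern class is torsion and $Y$ has dimension three. By additivity of the index, $n$ does not change. Hence the degree is $\pm|\Gamma|^{\operatorname{rank}G}$.

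The image of $\hat\f$ is closed. If it missed a point, we could represent $\Omega$ by a class supported in the complement of the image, and the degree would be zero. So $\hat\f$ is onto. If $c$ is a non-zero rational cohomology class on $\y\times G^\ell$, Poincar\'e duality gives a compactly supported class $c'$ with $c\cup c'=\Omega$. Hence $\hat\f^*c\neq0$.

Finally, suppose that $H_2(Y,\Sigma_0;\bz)\cong H^1(Y,\Sigma_1;\bz)$ is non-zero. Choose a surface $P$ with boundary in $\Sigma_0$ and a path with ends on $\Sigma_1$ that have non-zero intersection number. As $y_1$ moves along the path, $\int_P*dV_1$ begins and ends at $0$. It is continuous except for jumps of $\pm2\pi$ at the crossings, and these jumps have non-zero sum. So it takes a value outside $2\pi\bz$. For such $y_1$ there is no $U(1)$-connection with curvature $i{*dV_1}$ that is trivial over $\Sigma_0$, and hence no monopole.
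\end{proof}

\section{Uniqueness}\label{sec:uniq}

In this section $Y=\Sigma\times I$. We call a metric {\em regular} if all of its monopoles with admissible weights are regular.

\begin{lemma}\label{th:prod}
Product metrics are regular.
\end{lemma}
\begin{proof}
This is stated in \cite[\S3]{Nor}, and here is a direct proof. From (\ref{eq:coker}), (\ref{eq:bog}) and the Weitzenb\"ock formula,
\[\nabla_A^*\nabla_Ab-[\Phi,[\Phi,b]]+\operatorname{Ric}(b)=0.\]
The form $dt$ is parallel, so $|b_t|^2$ is a bounded subharmonic function on $Y^\circ$. It vanishes on $\Sigma_0$. On $\Sigma_1$ we have $\nabla_tb_t=0$, because $d_A^*b=0$ and $b|_{\Sigma_1}=0$. Hence $b_t=0$. The first equation of (\ref{eq:coker}) is now a linear ODE in $t$ for $b$, and $b$ vanishes at $t=1$.
\end{proof}

\begin{lemma}\label{th:inv}
Let $g$ be regular. There is a constant $C$ such that, for every metric near $g$, every monopole with admissible weights and every invariant $f\in L^3$, the equation $d^+_{\tA}\tilde a=f$ has an invariant solution $\tilde a\in L^2_1$ satisfying the linearised boundary conditions and
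\[\|d_{\tA}\tilde a\|_{L^2}\leq C\|f\|_{L^3}.\]
In particular the regular metrics form an open set.
\end{lemma}
\begin{proof}
By Lemma~\ref{th:bounds}, it suffices to find a uniform bound for large $n$ along a weakly convergent sequence $\tA_n$ with metrics $g_n\to g$.

On each ball $B$ we have $d^+_{\tA_n}d^*_{\tA_n}=\frac12\nabla^*\nabla+R$, where $R$ is a bounded term from the Riemannian curvature. By H\"older's inequality $M(f)\leq C\delta^{2/3}\|f\|_{L^3}$. So for a small fixed $\delta$, Lemma~\ref{th:green} and a Neumann series give a solution $a=d^*_{\tA_n}u$ of $d^+_{\tA_n}a=f$ on $B$, and $d^*_{\tA_n}a=0$. The lemma and the estimates on annuli bound $a/|w|$ and $\nabla a$ in $L^2$ on $|w|\leq\delta/2$, and hence bound $a$ in $L^4$ there. Cutting off $a$ reduces the problem, with uniform constants, to the case where $f$ vanishes on $|w|\leq\delta/4$.

The limit is regular, so its linearisation has a right inverse $Q:L^3\to L^3_1\subset L^{12}$. Choose an invariant logarithmic cut-off $\chi$ which vanishes near the fixed points, equals $1$ for $|w|\geq\delta/4$, and has $\|d\chi\|_{L^4}$ as small as we please. We have $\|d\chi\wedge Qf\|_{L^3}\leq\|d\chi\|_{L^4}\|Qf\|_{L^{12}}$, and the metrics and connections converge smoothly on the support of $\chi$. Thus for large $n$ the form $\chi Qf$ solves the $n$th equation with an arbitrarily small relative error in $L^3$. Iterating the two steps gives an exact solution with the stated bound.
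\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}]
We show that the moduli spaces along a smooth path $g_s$ of regular metrics are diffeomorphic. The theorem then follows from Norbury's theorem and Lemmas~\ref{th:prod} and \ref{th:inv}, on taking the components of the set of regular metrics that contain a product.

The union of the spaces $\z_{g_s}$ is a smooth manifold on which $s$ is a submersion. A tangent vector over $\partial/\partial s$ is represented by a solution of $d^+_{\tA}\tilde a=f$, where $f$ comes from the variation of the metric. By (\ref{eq:met}) and Lemma~\ref{th:bounds}, $|f|\leq C|w|^2|F_{\tA}|\leq C$. Lemma~\ref{th:inv} and the energy bound give a solution with
\begin{equation}\label{eq:speed}
\int_X|\langle d_{\tA}\tilde a,F_{\tA}\rangle|<C,
\end{equation}
where $C$ is uniform along the path. The left side is unchanged by infinitesimal gauge transformations, so we may take $\tilde a$ in the slice, and then it lies in $L^6_1$. Condition (\ref{eq:speed}) is open and convex. A partition of unity therefore gives a smooth vector field over $\partial/\partial s$ that satisfies it everywhere.

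Along an integral curve, $s\mapsto|F_{\tA}|^2$ is a Lipschitz map into $L^1(X)$. So no energy concentrates as $s$ approaches a finite value. By Lemmas~\ref{th:bounds} and \ref{th:strong} the curve remains in a compact set. Hence the flow exists along the whole path in both directions, and gives the required diffeomorphism.
\end{proof}

In one case uniqueness holds for all metrics. Recall that a weight is minuscule if it is a shortest loop in its class in $\pi_1(G)$.

\begin{proposition}\label{th:sphere}
For one singularity of minuscule weight $\lambda$ on $S^2\times I$, the map $\f$ is a homeomorphism for every metric.
\end{proposition}
\begin{proof}
The function $|\lambda|V_1-|\Phi|$ is non-negative and superharmonic, and it vanishes on $\Sigma_1$. Hence
\[\int_{\Sigma_1}\big|F_A|_{\Sigma_1}\big|=\int_{\Sigma_1}|\nabla_\nu\Phi|\leq|\lambda|\int_{\Sigma_1}|\partial_\nu V_1|=2\pi|\lambda|.\]
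By Hopf's lemma the inequality is strict unless $|\Phi|=|\lambda|V_1$. On the other hand, holonomy along the meridians of the sphere $\Sigma_1$ gives a loop in $G$, in the class of $\lambda$ or its inverse, whose length is at most the left side. Since $\lambda$ is minuscule, equality holds.

The identity $\Delta(|\Phi|^2/V_1)=2V_1|d_A(\Phi/V_1)|^2$ now shows that $\Phi/V_1$ is parallel. As $Y^\circ$ is simply connected, the monopole is a Dirac monopole. So $\z_g$ is a single $G$-orbit whose stabiliser is the centraliser of $\lambda$. This is also the stabiliser in $G$ of $\lambda(z)\in\y$. Hence $\f$ is injective, and it is onto by Theorem~\ref{th:cyl}.
\end{proof}

\section{Knots and the failure of uniqueness}\label{sec:knot}

We write $\sigma:\Lambda^1\to\Lambda^2$ for the Hodge star, so that (\ref{eq:bog}) reads $F_A=\sigma d_A\Phi$. Any $\sigma$ for which $\alpha\wedge\sigma\beta$ is symmetric and positive definite comes from a unique metric. Until the final proof we take $G=SO(3)$. Let $\tau\in\mathfrak{so}(3)$ generate rotations with period $2\pi$, normalise $|\tau|=1$, and give both singularities the weight $m\tau$ with $m\geq1$. Diffeomorphisms act transitively on pairs of interior points, so we are free to choose $y_1$ and $y_2$.

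Let $K\subset\Sigma\times I$ be an arc with ends on $\Sigma_1$, lying in a half-ball and tied in a figure-eight knot. Let $Y_+$ be a regular neighbourhood of $\Sigma_1\cup K$, let $Y_-$ be the closure of its complement, and put $S=Y_+\cap Y_-$. Let $c\subset S$ be a meridian of $K$. We will take $\sigma$ to be a smoothing of $\sigma_+$ on $Y_+$ and $\epsilon\sigma_-$ on $Y_-$, for suitable $\sigma_\pm$ and small $\epsilon$.

\subsection{Flat connections on $Y_-$}
The manifold $Y_-$ is the boundary sum of a collar of $\Sigma_0$ and the knot exterior. So flat $G$-connections on $Y_-$ trivialised over $\Sigma_0$ correspond to $\operatorname{Hom}(\pi,G)$, where $\pi$ is the knot group.

For any compact $G$, the abelian representations form an open and closed subset, compare \cite{Kla}. Indeed they form a submanifold isomorphic to $G$. The Alexander polynomial $t^2-3t+1$ has no roots on the unit circle, so at each of them the Zariski tangent space $Z^1(\pi;\mathfrak g)$ also has dimension $\dim G$.

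The double branched cover of the knot is a lens space with fundamental group of order five. So the quotient of $\pi$ by the normal closure of $c^2$ is dihedral of order ten. Let $\rho$ be the resulting flat $SO(3)$-connection, with $\rho(c)=\exp\pi\tau$. The conjugacy class of $\rho$ is a smooth point of a curve of classes of irreducible representations \cite{Kla,HK}. A cocycle whose value on $c$ is orthogonal to $\tau$ vanishes on $c^2$. It therefore descends to a finite group and is a coboundary. We deduce the following.
\begin{enumerate}
\item[(a)] Near $\rho$, $\operatorname{Hom}(\pi,SO(3))$ is a 4-manifold with tangent space $H^1(Y_-,\Sigma_0;\operatorname{ad}\rho)$.
\item[(b)] Some class $[a]$ in this space has $\int_c\langle a,\tau\rangle\neq0$.
\item[(c)] $H^2(Y_-,\Sigma_0;\operatorname{ad}\rho)$ has dimension one, since $\chi(Y_-,\Sigma_0)=-1$.
\end{enumerate}

The longitude lies in the second commutator subgroup of $\pi$, so it has trivial holonomy. Thus over $S$ the adjoint bundle is $\br\tau\oplus L$, where $L$ is a flat complex line bundle with holonomy $-1$ around $c$. Given $\sigma_-$, let $u$ be the harmonic section of $\operatorname{ad}\rho$ with $u=\tau$ on $S$ and $\nabla_\nu u=0$ on $\Sigma_0$. Put
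\[h=\sigma_-d_\rho u,\qquad h|_S=(\tau+\zeta)\mu,\]
where $\mu$ is a 2-form on $S$ and $\zeta$ is a section of $L$. Since $\rho$ is irreducible, $u$ is not parallel. So $h$ spans the harmonic forms representing the group in (c). Hopf's lemma applied to $|u|^2$ shows that $\mu$ is positive, with $S$ oriented as the boundary of $Y_-$.

Moreover $\zeta\not\equiv0$. Otherwise, on the universal cover, the components of $u$ orthogonal to $\tau$ would have zero Cauchy data on part of the boundary, and so would vanish. Then the dihedral group would preserve the axis of a half-turn, which it does not.

\subsection{An abelian monopole on $Y_+$}
The manifold $Y_+$ is a collar of $\Sigma_1$ with a 1-handle attached. It has a reflection whose fixed surface divides it into two connected halves, and one component of this surface is a disc $P$ bounded by $c$. Choose an invariant metric, and let $y_2$ be the mirror image of $y_1$. Section~\ref{sec:four} and Lemma~\ref{th:index} apply to $Y_+$, with $S$ in place of $\Sigma_0$.

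The function $v=m(V_1-V_2)$ is odd. Away from $\Sigma_1$ and the mirror, it is positive on one half and negative on the other. By Hopf's lemma, $dv\neq0$ on the interior of the mirror. As $y_1$ moves from $\Sigma_1$ to $P$, the flux $\int_P*dv$ moves continuously from $0$ to $\pm2\pi m$. Fix $y_1$ so that it is $\pm\pi$.

There is an $SO(2)$-connection $A_0$ with curvature $\tau{*dv}$. It is flat on $S$, with holonomy $\exp\pi\tau$ around $c$. Since $H_1(Y_+)=H_1(S)/c$, we can twist it by a flat connection so that it agrees with $\rho$ on $S$. Thus $(A_0,v\tau)$ is a monopole on $Y_+$ with the required weights and with boundary value $\rho|_S$. Its adjoint bundle is $\br\tau\oplus L$, where $[\tau,\cdot]=i$ on $L$.

From now on we keep the metric fixed near the $y_i$, and use the present $V$ and $\omega$ to define Sobolev norms there.

\begin{lemma}\label{th:petri}
There is a smooth $\sigma_+$ for which $(A_0,v\tau)$ is a monopole and the operator $\cl$ on $L$-valued pairs, with $a|_S=0$ and $\phi|_{\Sigma_1}=0$, is surjective. Its kernel contains a pair $(a,\phi)$ with $\phi|_S\not\equiv0$.
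\end{lemma}
\begin{proof}
Write $A=A_0$. On $L$ we have $\cl(a,\phi)=d_Aa-\sigma e$ with $e=d_A\phi-iva$. On the slice its index is $2m-1>0$ by Lemma~\ref{th:index}, since $\chi(Y_+,S)=1$. So the kernel contains a pair $(a,\phi)$ that is not an infinitesimal gauge transformation. Where $v\neq0$ put $\xi=\phi/iv$ and $a'=a-d_A\xi$. Then
\[e=i\xi\,dv-iva',\qquad d_Aa'=-iv\,\sigma a'.\]
An element $b$ of the cokernel satisfies $d_Ab=iv\,\sigma b$. We make two observations.

First, $a'$ does not vanish identically. If it did, then $e=i\xi\,dv$ would show that $\xi$ extends smoothly across the mirror, and $(a,\phi)=(d_A\xi,iv\xi)$. The restriction of $\xi$ to $S$ would be parallel, hence zero. So the pair would be an infinitesimal gauge transformation.

Second, suppose that $d_A\beta=\pm iv\,\sigma\beta$ and $\beta\wedge dv=0$ on an open set where $v\,dv\neq0$. Differentiating gives $\sigma\beta\wedge dv=0$. So $\beta$ is both parallel and orthogonal to $dv$, and it vanishes on that set. Note that $v\,dv\neq0$ on a dense open set.

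Now vary $\sigma$ on compact subsets of the interior of $Y_+-\{y_1,y_2\}$, keeping $\sigma dv$ fixed. This preserves the monopole and the index. Choose $\sigma_+$ to minimise the dimension of the cokernel. Then the first variation of $\cl$ induces the zero map from kernel to cokernel, that is, $\int\bar b\wedge\dot\sigma e=0$ whenever $\dot\sigma dv=0$. Hence the symmetric product of $\bar b$ and $e$, taken modulo $dv$, vanishes wherever $dv\neq0$. At each point, therefore, $b\wedge dv=0$ or $e\wedge dv=0$.

If $b\neq0$, then unique continuation \cite{AKS} and the second observation show that $b\wedge dv\neq0$ on a dense set. So $e\wedge dv=0$ everywhere, whence $a'\wedge dv=0$ and $a'=0$. This contradicts the first observation, so the cokernel is zero.

Suppose finally that $\phi|_S=0$. Then the tangential part of $a'$ vanishes on $S\cap\{v\neq0\}$. Restricting the equation for $a'$ to $S$ shows that its normal part vanishes too. Applying $d_A$ to that equation gives $|d_Aa'|+|d_A^*a'|\leq C|a'|$ locally on $\{v\neq0\}$. Both components of $\{v\neq0\}$ meet $S$. Extending $a'$ by zero across $S$ and using unique continuation gives $a'=0$, again a contradiction.
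\end{proof}

\subsection{Matching}
The group in (c) obstructs joining $\rho$ to $(A_0,v\tau)$. The next lemma will make the obstruction vanish transversely.

\begin{lemma}\label{th:balance}
We can choose $\sigma_-$, and the pair $(a,\phi)$ of Lemma~\ref{th:petri}, so that
\[\int_Sv\,\mu=0,\qquad\int_S\langle\phi,\zeta\rangle\mu\neq0.\]
\end{lemma}
\begin{proof}
An isotopy of $S$ extends to an isotopy of $Y_-$. Pulling back $\sigma_-$ by it replaces $\mu$ and $\zeta$ by their pull-backs, where fibres of $L$ are identified by parallel transport along the isotopy. Since $v$ takes both signs on $S$, Moser's theorem on area forms gives an isotopy after which $\int v\mu=0$.

From now on use only isotopies that preserve $\mu$. These act transitively on $S$, so we may assume that $\phi\bar\zeta\not\equiv0$. Suppose that $\int_S\phi\bar\zeta\mu=0$. There is an annulus with core isotopic to $c$ over which the integral is non-zero, as we see by moving one edge through a region where $\phi\bar\zeta\neq0$. Rotate this annulus through one full turn in action-angle coordinates, cutting off the angle of rotation in thin strips along its edges. This changes the sign of $\zeta$ on all of the annulus except the strips, and does nothing outside it. If the strips are thin enough, $\int_S\phi\bar\zeta\mu$ becomes non-zero. Multiplying $(a,\phi)$ by a complex number makes its real part non-zero.
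\end{proof}

Glue $\rho$ to $A_0$, using parallel transport normal to $S$ to define the smooth structure of the bundle. The result is a connection that is Lipschitz across $S$, still denoted by $A_0$.

\begin{proposition}\label{th:glue}
Let $\sigma^\epsilon$ equal $\sigma_+$ on $Y_+$ and $\epsilon\sigma_-$ on $Y_-$. For small $\epsilon>0$, the equation $F_A=\sigma^\epsilon d_A\Phi$ has an $L^2_1$ solution satisfying (\ref{eq:bou}) at which the linearisation $L^2_1\to L^2$ is surjective. As $\epsilon\to0$ we have $A\to\rho$ in $L^2_1(Y_-)$.
\end{proposition}
\begin{proof}
Consider $L^2_1$ triples $(a,\phi,\psi)$, where $a$ is defined on $Y$ with $a|_{\Sigma_0}=0$, $\phi$ is defined on $Y_+$ with $\phi|_{\Sigma_1}=0$, and $\psi$ is defined on $Y_-$ with $\psi|_S=0$. Near the $y_i$ the norm is that of the lift. Put $A=A_0+a$, and $\Phi=v\tau+\phi$ on $Y_+$. Let $E\Phi\in L^2_1(Y_-)$ be a bounded linear extension of $\Phi|_S$. Define a map to $L^2$, smooth in the triple and in $\epsilon\in\br$, by
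\[Q_\epsilon=\begin{cases}F_A-\sigma_+d_A\Phi&\text{on }Y_+,\\ F_A-\sigma_-d_A(\psi+\epsilon E\Phi)&\text{on }Y_-.\end{cases}\]
For $\epsilon>0$ this is $F_A-\sigma^\epsilon d_A\Phi$, with $\Phi=E\Phi+\psi/\epsilon$ on $Y_-$.

Extend $h$ by zero. We claim that the image of the derivative of $Q_0$ at the origin is a complement of $\br h$. On $Y_-$, the Hodge decomposition says that the forms $d_\rho a$, the forms $\sigma_-d_\rho\psi$ and $\br h$ are mutually orthogonal and together give all of $L^2$. It remains to obtain every form supported on $Y_+$.

A pair on $Y_+$ with $a|_S=0$ can be changed by an infinitesimal gauge transformation, vanishing on $S$, so that $a_\nu=0$ on $S$ as well. This does not affect $\phi|_S$, and $a$ then extends by zero. By Lemmas~\ref{th:index} and \ref{th:petri}, such pairs give all forms that pair to zero with $\tau\vartheta$, where $\vartheta$ is the harmonic 1-form dual to $P$. Now take a closed form $a$ on $Y_-$ as in (b), and extend it to $Y_+$. By Stokes' theorem the pairing of its image with $\tau\vartheta$ is $\pm\int_c\langle a,\tau\rangle\neq0$. This proves the claim.

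By the implicit function theorem, the solutions $(\epsilon,a,\phi,\psi,\kappa)$ of $Q_\epsilon=\kappa h$, with $\kappa\in\br$, form a Hilbert manifold $\mathcal N$ near the origin, on which $\epsilon$ is a submersion.

When $\epsilon=0$, the equation on $Y_-$ involves only $(a|_{Y_-},\psi,\kappa)$. Its solutions form a manifold with tangent space $\{(a,0,0):d_\rho a=0\}$. By (a), the product of the gauge group and the representation space maps submersively to this manifold. So all nearby solutions have $F_A=0$, $\psi=0$ and $\kappa=0$. It follows that $\kappa=\epsilon\kappa_1$ for a smooth function $\kappa_1$ on $\mathcal N$.

Differentiate the equation along a smooth vector field on $\mathcal N$ with $\dot\epsilon=1$. At points with $\epsilon=0$ we obtain, on $Y_-$,
\[d_A\dot a-\sigma_-d_A(\dot\psi+E\Phi)=\kappa_1h.\]
Pairing with $d_\rho u$ and integrating by parts gives
\[\kappa_1\int_{Y_-}\langle d_\rho u\wedge h\rangle=-\int_S\langle\Phi,\tau+\zeta\rangle\mu+O\big(\|a\|_{L^2_1(Y_-)}\big).\]
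By Lemma~\ref{th:balance}, $\kappa_1$ vanishes at the origin. The pair $(a,\phi)$ of that lemma, extended by zero as above, is tangent to $\mathcal N\cap\{\epsilon=0\}$, and the derivative of $\kappa_1$ in this direction is non-zero. So for each small $\epsilon>0$ the function $\kappa$ has a transverse zero on the corresponding level set of $\epsilon$, and these zeros tend to the origin. At such a point $Q_\epsilon$ vanishes and has surjective derivative.
\end{proof}

\subsection{Smoothing the metric}
Fix a small $\epsilon>0$. Choose smooth $\sigma_n$, with uniform upper and lower bounds, that equal $\sigma^\epsilon$ outside a collar of $S$ in $Y_+$ of width $1/n$.

\begin{lemma}\label{th:smooth}
For large $n$, every metric close enough to that of $\sigma_n$ has a monopole with weights $m\tau$ whose connection is as close as we please, in $L^2(Y_-)$ and up to gauge, to that of Proposition~\ref{th:glue}.
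\end{lemma}
\begin{proof}
Let $\cl$ and $\cl_n$ be the linearisations, for $\sigma^\epsilon$ and $\sigma_n$, at the solution $(A,\Phi)$ of Proposition~\ref{th:glue}. We claim that for large $n$ the $\cl_n$ have uniformly bounded right inverses. If not, then along a subsequence there are 1-forms $b_n$ of unit norm in $L^2$ with $\cl_n^*b_n\to0$ in the dual of $L^2_1$. Since $\cl_n\to\cl$ strongly and $\cl$ is onto, $b_n\to0$ weakly. Then $\sigma_nb_n\to0$ weakly as well.

Near $S$ we have $A,\Phi\in L^6$, and $L^{3/2}$ embeds compactly in $L^2_{-1}$. So the terms of order zero in $\cl_n^*b_n$ tend to zero there, and in local gauges $db_n\to0$ and $d(\sigma_nb_n)\to0$ in $L^2_{-1}$. By the div-curl lemma \cite{Mur}, $\langle b_n\wedge\sigma_nb_n\rangle\to0$ as distributions. Hence $b_n\to0$ in $L^2$ on a fixed neighbourhood of $S$.

Let $\chi$ vanish near $S$ and equal $1$ outside this neighbourhood. Then $\cl^*(\chi b_n)=\cl_n^*(\chi b_n)\to0$. Since $\cl^*$ is bounded below, $\chi b_n\to0$. This contradicts $\|b_n\|=1$ and proves the claim.

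The error $(\sigma^\epsilon-\sigma_n)d_A\Phi$ tends to zero in $L^2$, and the quadratic terms of the equations are uniformly bounded. The contraction mapping principle gives solutions for $\sigma_n$ that converge to $(A,\Phi)$ in $L^2_1$ and have surjective linearisation. Each of them persists under small changes of the smooth metric, since the local models of Section~\ref{sec:four} vary continuously with the metric. These solutions are smooth on $Y^\circ$ after a gauge transformation, by the argument in Lemma~\ref{th:bounds}. They have the required weights by $(*)$ and Hardy's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Choose $m$ to correspond to the given weight. If the weight factors through $SU(2)$ then $m$ is even, and the monopoles of Lemma~\ref{th:smooth} lift to $SU(2)$. In either case they induce $G$-monopoles. On $Y_-$ these are close to a flat connection with non-abelian holonomy.

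We show next that {\em every} $G$-monopole for these metrics is nearly flat on $Y_-$. Let $Y_0$ be $Y_+$ with a fixed thin collar of $S$ removed. On $Y_0$ we may assume that $\sigma$ is close to $\sigma_+$, and on $Y_-$ that $\sigma\leq2\epsilon\sigma_-$. Subtract from the Green's function $V_i$ of $(Y,\sigma)$ a function that is supported in the interior of $Y_0$, is harmonic near $y_i$, and has the same pole. The difference $f$ vanishes on $\Sigma_1$. By integration by parts and the Poincar\'e inequality,
\[\int_Ydf\wedge\sigma df\leq C\|f\|_{L^2(Y_0)}\leq C'\|df\|_{L^2(Y_0)}.\]
So $V_i$ is bounded in $L^2(Y_0)$ independently of $\epsilon$ and $n$. The same then holds for $\Phi$, since $|\Phi|\leq\sum|\lambda_i|V_i$. Apply (\ref{eq:cac}) with $\chi=1$ outside small balls about the $y_i$. It bounds $\int_{Y_-}\langle d_A\Phi\wedge\sigma d_A\Phi\rangle$ uniformly. Hence, in a fixed metric on $Y_-$,
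\[\|F_A\|^2_{L^2(Y_-)}\leq C\epsilon.\]

Measure the distance between connections on $Y_-$ in $L^2$ modulo gauge. The flat connections that are trivial on $\Sigma_0$ form two disjoint compact sets, the abelian and the non-abelian ones, at some distance $\eta>0$ from each other. By Uhlenbeck's compactness theorem \cite{Weh}, if $\epsilon$ was chosen small enough then every monopole lies within $\eta/3$ of one of these sets. This divides $\z_g$ into two disjoint open subsets. The first contains the Dirac monopoles, by the same compactness theorem applied to $T$. The second contains the monopoles constructed above.

So $\z_g$ is disconnected, whereas $\y$ is connected. If $\f$ were injective it would be a proper continuous bijection, by Theorem~\ref{th:cyl}, and hence a homeomorphism. Therefore $\f$ is not injective.
\end{proof}

\end{document}
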